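# The optimal dimension gap for continued fractions with Markov digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the continued fraction digits form a $k$-step Markov chain, with arbitrary time-dependent transitions and no mixing assumption. We prove that the packing dimension of their distribution is at most the Hausdorff dimension $D_k$ of the best stationary chain, and that this chain is unique. We show that $1-D_k\sim C\lambda^k$ and identify $C$ and $\lambda$. For independent digits we prove $D_0<0.999$.

## 1. Introduction

Let $a_1(x),a_2(x),\dots$ be the continued fraction digits of an irrational $x\in(0,1)$. Let $T$ be the Gauss map and $\mu$ the Gauss measure.

For $k\ge0$, let $\mathcal M_k$ be the set of probability measures on the irrationals in $(0,1)$ under which the digits form a $k$-step Markov chain. This means that the law of $a_{n+1}$ given $a_1,\dots,a_n$ depends only on $n$ and the last $\min(n,k)$ digits. The case $k=0$ is that of independent digits. The dimensions $\dim_H\nu$ and $\dim_P\nu$ are the infima of the Hausdorff and packing dimensions of Borel sets of full measure.

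### Previous results

- Kifer, Peres and Weiss [KPW] proved $\dim_H\nu\le1-10^{-7}$ for i.i.d. digits. They also proved a gap, depending on $k$, for stationary ergodic $k$-step chains.
- Rapaport [R] proved a gap for non-stationary $k$-step chains that are $*$-mixing, which includes all independent sequences. He gave no explicit lower bound for the gap, and showed that it is at most $2^{3-k}$.
- For i.i.d. digits, Jurga [J] gave another proof of the gap. Baker and Jurga [BJ], and later Pollicott [P], proved that a measure of maximal dimension exists. The best numerical bound I know is $1-5\cdot10^{-5}$, from unpublished work of Jenkinson and Pollicott reported in [P].
- Iommi, Jordan and Velozo [IJV] recently proved related pressure gaps for invariant Markov measures.

### New results

Let $\mathcal F_k\subset\mathcal M_k$ consist of the stationary chains on a finite alphabet $\{1,\dots,M\}$, with $M$ arbitrary, all of whose transition probabilities are positive. These chains are ergodic and $\psi$-mixing, hence $*$-mixing. Put
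$$D_k=\sup_{\nu\in\mathcal F_k}\dim_H\nu,\qquad c_k=1-D_k .$$

**Theorem A.** *Let $k\ge0$.*

1. *Every $\nu\in\mathcal M_k$ satisfies $\dim_H\nu\le\dim_P\nu\le D_k<1$.*
2. *Exactly one ergodic $T$-invariant measure $\nu_k^*\in\mathcal M_k$ has Hausdorff dimension $D_k$. It gives positive mass to every cylinder.*

Part 1 removes the mixing hypothesis from Rapaport's theorem, extends it to packing dimension, and gives the optimal constant. In particular, the best constants in the theorems of [KPW] and [R] are both equal to $c_k$. To my knowledge, the uniqueness in part 2 is new even for $k=0$.

To describe the size of $c_k$, define on $[0,1]$
$$\mathcal Lf(x)=\sum_{a\ge1}\frac1{(a+x)^6}f\Big(\frac1{a+x}\Big),\qquad G(x)=\sum_{a\ge1}\frac1{(a+x)^2(a+1+x)^2}.$$
The Ruelle–Perron–Frobenius theorem ([M], [MU, Chapter 2]) gives $\lambda>0$, $\theta_0<1$, a positive continuous function $\psi$ and a probability measure $\omega$ such that, for each Lipschitz $f$,
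$$\mathcal L^kf=\lambda^k\big(\omega(f)\psi+O(\theta_0^k)\big)\quad\text{uniformly on }[0,1].\tag{1}$$

**Theorem B.** *There is $\theta<1$ such that*
$$c_k=C\lambda^k\big(1+O(\theta^k)\big),\qquad C=\frac{15}{2\pi^2}\,\omega(G)\int_0^1x^2(1-x)^2\psi(x)\,dx>0 .$$
*Moreover $0.059<\lambda<0.067$.*

**Theorem C.** *We have $c_0>10^{-3}$. Thus every measure with independent digits has packing dimension less than $0.999$.*

The main tool is Proposition 2, which says that entropy minus expansion is a concave function of the $(k+1)$-block marginals of a Markov chain. For $k=0$ this is analogous to the concavity of the mean-field functional of a spin system at high temperature; see [JKM, §5]. The upper bound in Theorem B uses the same Markov approximations of $\mu$ as [R].

## 2. Preliminaries

See [IK] for the standard facts on continued fractions used here. For a word $w=w_1\dots w_m$, let $I_w$ be its cylinder, $\bar w$ its reversal, and
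$$\phi_w(x)=\frac{p+p'x}{q+q'x},\qquad qp'-pq'=(-1)^m,$$
the corresponding inverse branch of $T^m$. Write $q(w)=q$ and $[w]=p/q$. For the empty word, $\phi_w(x)=x$ and $q(w)=1$. We have
$$\prod w_i\le q(w)\le\prod(w_i+1),\qquad q(w)\ge2^{(m-1)/2},\qquad |I_w|=\frac1{q(q+q')}\le q^{-2},$$
and
$$q(uv)=q(u)q(v)\big(1+[\bar u][v]\big).\tag{2}$$

For $y\in[0,1]$ define a probability vector on $\mathbb N$ by
$$g_y(a)=\frac{1+y}{(a+y)(a+1+y)}\le\frac12,\qquad\text{so that}\quad \sum_{a\ge j}g_y(a)=\frac{1+y}{j+y}.$$
Under $\mu$, this is the law of $a_1(x)$ given $Tx=y$. Also $|I_{wa}|=|I_w|\,g_{[\bar w]}(a)$. Hence $\mu(I_{aw})\le\mu(I_w)/2$ and $|I_w|\le2^{-|w|}$.

We write $H$ for Shannon entropy and $\mathrm{KL}$ for relative entropy, with natural logarithms. We use Pinsker's inequality and the standard inequalities
$$\alpha(f)\le \mathrm{KL}(\alpha\|\beta)+\log\beta(e^f),\qquad \int\big(\sqrt{d\alpha}-\sqrt{d\beta}\big)^2\le \mathrm{KL}(\alpha\|\beta).\tag{3}$$

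For an invariant measure $\nu$, let $h(\nu)$ be its entropy and $\chi(\nu)=-2\int\log x\,d\nu$ its Lyapunov exponent. Recall that $h(\mu)=\chi(\mu)=\pi^2/(6\log2)$. If $\nu$ is ergodic and $\chi(\nu)<\infty$, then $\dim_H\nu=h(\nu)/\chi(\nu)$ [MU, §4.4].

Let $\mathcal S_k$ be the set of invariant $\nu\in\mathcal M_k$ with $\chi(\nu)<\infty$. Comparing the law of $a_1$ with $a^{-2t}/\zeta(2t)$ gives
$$h(\nu)\le H(a_1)\le t\chi(\nu)+\log\zeta(2t)\qquad(t>1/2).\tag{4}$$

The uniform Bernoulli measure on $\{1,2,3\}$ has $h=\log3$ and $\chi\le\frac23\log24$. Since also $\mathcal F_k\subset\mathcal F_{k+1}$,
$$\tfrac12<D_0\le D_1\le\dots\le1 .$$
The strict inequality $D_k<1$ will therefore follow from Theorem B. It is not used before then.

## 3. Concavity

Fix $n>k$. A *Markov law* is a $k$-step Markov law $P$ of a random word $A_1\dots A_n$.

Let $\pi_i$ be the law of $A_i\dots A_{i+k}$ and $\sigma_i$ the law of $A_i\dots A_{i+k-1}$, with $\sigma_i=1$ if $k=0$. Put $r=n-k$. Then
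$$P=\prod_{i=1}^r\pi_i\Big/\prod_{i=2}^r\sigma_i ,\tag{5}$$
where each factor is evaluated at the corresponding block, and $P=0$ if a numerator vanishes. Conversely, every family $(\pi_i)$ that is consistent on overlaps defines by (5) a Markov law with these marginals.

Consistent families form a convex set. **Convex combinations of Markov laws are always taken in these coordinates.**

For laws with all $\mathbb E\log A_i$ finite, $H(P)$ is finite, and so is
$$L(P)=2\,\mathbb E\log q(A_1\dots A_n).$$

We first bound the interaction across a word $w$. Put
$$K_w(y,x)=q+py+q'x+p'xy=(q+q'x)\big(1+y\phi_w(x)\big).$$
By (2) and differentiation,
$$q(uwv)=q(u)q(v)K_w([\bar u],[v]),\qquad \partial_x\partial_y\log K_w=(-1)^{|w|}K_w^{-2}.\tag{6}$$

**Lemma 1.** *Fix $w$. Let $u,v$ be independent random words with $\log q(u)$ and $\log q(v)$ integrable, $[\bar u]\le y_0$ and $[v]\le x_0$. If $b=b(u)$ and $f=f(v)$ are bounded and have mean zero, then*
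$$\big|\mathbb E[bf\log q(uwv)]\big|\le\frac14\|b\|_2\|f\|_2\int_0^{y_0}\!\!\int_0^{x_0}K_w^{-2}\,dx\,dy .$$

*Proof.* By (6), $\log q(uwv)$ is the sum of a function of $u$, a function of $v$, and
$$\pm\int_0^{y_0}\!\!\int_0^{x_0}\mathbf 1_{[\bar u]>y}\,\mathbf 1_{[v]>x}\,K_w(y,x)^{-2}\,dx\,dy.$$
The first two terms contribute nothing. For any event $E$ we have $|\mathbb E[b\mathbf 1_E]|\le\frac12\mathbb E|b|\le\frac12\|b\|_2$, and likewise for $f$. Independence finishes the proof. ∎

Integrating first in $y$ gives
$$\delta(w):=\int_0^1\!\!\int_0^1K_w^{-2}\,dx\,dy=\int_{I_w}\frac{dx}{1+x}.$$
The first expression shows that $\delta(w)$ decreases in each digit and that $\delta(\bar w)=\delta(w)$. The second gives $\delta(aw)\le\delta(w)/2$. Hence also $\delta(wa)\le\delta(w)/2$.

The maximum of $\delta$ on words of length $m$ is therefore $\delta_m=\delta(1^m)$, and
$$\sum_{m\ge1}\delta_m\le\delta_1+\delta_2+2\delta_3=\log\Big(\frac43\cdot\frac{10}9\cdot\Big(\frac{25}{24}\Big)^2\Big)<\log1.608 .\tag{7}$$
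Set
$$\kappa=\log\tfrac53+\log1.608=\log2.68<1 .$$

**Proposition 2.** *For $k\ge0$, $n>k$ and $0\le s\le1$, the function $\kappa H-sL$ is concave on the Markov laws with $L<\infty$. So is $H-sL$.*

*Proof.* Let $P_t$, $0\le t\le1$, be a segment, so that each $\pi_i$ is affine in $t$. For $0<t<1$ define random variables
$$\alpha_i=\partial_t\log\pi_i,\qquad \beta_i=\partial_t\log\sigma_i,\qquad f_i=\alpha_i-\beta_i,\qquad b_i=\alpha_i-\beta_{i+1}.$$
Expectations and norms refer to $P_t$.

*Regularity.* The support of $P_t$ is constant on $(0,1)$, and $|\alpha_i|,|\beta_i|\le1/\min(t,1-t)$. So $P_t$ and its first two derivatives are, locally in $t$, dominated by a multiple of $P_{1/2}$. This justifies termwise differentiation.

Both $H$ and $L$ are continuous at the endpoints. For $H$, use
$$H(P_t)=\sum_{i=1}^rH(\pi_i)-\sum_{i=2}^rH(\sigma_i)\tag{8}$$
and the fact that each term differs from its affine interpolation by at most $H(t,1-t)$. For $L$, note that $P_t$ is continuous in total variation, $\log q-\sum\log A_i$ is bounded, and $\mathbb E\log A_i$ is affine in $t$.

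It thus suffices to prove $|L''|\le-\kappa H''$ on $(0,1)$.

*Second derivative of $H$.* The variables $f_i$ and $b_i$ are the logarithmic derivatives of the forward and backward transition probabilities. Hence
$$\mathbb E[f_i\mid A_1,\dots,A_{i+k-1}]=0,\qquad \mathbb E[b_i\mid A_{i+1},\dots,A_n]=0 .\tag{9}$$
In particular $\|\alpha_i\|_2^2=\|\beta_i\|_2^2+\|f_i\|_2^2=\|\beta_{i+1}\|_2^2+\|b_i\|_2^2$. By (8),
$$-H''=\sum_{i=1}^r\|\alpha_i\|_2^2-\sum_{i=2}^r\|\beta_i\|_2^2\ \ge\ \max\Big(\sum_{i=1}^r\|f_i\|_2^2,\ \sum_{i=1}^r\|b_i\|_2^2\Big).\tag{10}$$

*Second derivative of $L$.* Put $S_j=\sum_{i=1}^j\alpha_i-\sum_{i=2}^j\beta_i$. By (5),
$$\frac{P_t''}{P_t}=S_r^2-\sum_{i=1}^r\alpha_i^2+\sum_{i=2}^r\beta_i^2=2\sum_{1\le i<j\le r}b_if_j .$$
The last equality follows by induction on $r$. Indeed, $S_j=S_{j-1}+f_j$ and $S_{j-1}-\beta_j=\sum_{i<j}b_i$, so the $j$-th increment of the middle expression is
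$$2S_{j-1}f_j+f_j^2-(f_j+\beta_j)^2+\beta_j^2=2f_j\sum_{i<j}b_i .$$
Consequently
$$L''=4\sum_{i<j}\mathbb E\big[b_if_j\log q(A_1\dots A_n)\big].\tag{11}$$

*The case $k\ge1$.* For $i<j$, condition on $w=A_{i+1}\dots A_{j+k-1}$. This word has length $j-i+k-1\ge k$, so $u=A_1\dots A_i$ and $v=A_{j+k}\dots A_n$ become independent. Also $b_i$ becomes a function of $u$ and $f_j$ a function of $v$, and both have conditional mean zero by (9). Lemma 1, Cauchy–Schwarz, (10) and (7) give
$$|L''|\le\sum_{i<j}\delta_{j-i+k-1}\|b_i\|_2\|f_j\|_2\le\Big(\sum_{m\ge k}\delta_m\Big)(-H'')\le-\kappa H''.$$

*The case $k=0$.* Here $\sum_{m\ge0}\delta_m>1$, so a finer estimate is needed. We have $b_i=f_i$, a function of $A_i$ alone. Condition on all digits other than $A_i$ and $A_j$. Apply Lemma 1 with
$$w=A_{i+1}\dots A_{j-1},\qquad y_0=[1A_{i-1}\dots A_1],\qquad x_0=[1A_{j+1}\dots A_n],$$
and call the resulting double integral $d_{ij}$. Then
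$$|L''|\le\mathbb E\sum_{i<j}d_{ij}\,\frac{\|f_i\|_2^2+\|f_j\|_2^2}2 .$$
We claim that $\sum_{j>i}d_{ij}\le\kappa$ for every $i$ and every configuration of digits. By reversal, the claim also gives $\sum_{i<j}d_{ij}\le\kappa$ for every $j$, and then (10) finishes the proof.

If $i\ge n-1$, the sum is at most $\delta_0=\log2$. Otherwise put $c=A_{i+2}$. For $j=i+1$ we have $x_0\le(c+1)/(c+2)$, so
$$d_{i,i+1}\le\log(1+x_0)\le\log\frac{2c+3}{c+2}.$$
For the other terms use $d_{ij}\le\delta(A_{i+1}\dots A_{j-1})$.

If $c=1$, the sum is at most $\log\frac53+\sum_{m\ge1}\delta_m<\kappa$. If $c\ge2$, it is at most
$$\log\frac{2c+3}{c+2}+\log\frac43+2\delta(1c)\le\log\frac83-\frac1{2(c+2)}+\frac2{(c+2)(2c+1)}<\log\frac83<\kappa,$$
where we used $\delta(1c)=\log\big(1+\frac1{(c+2)(2c+1)}\big)$. ∎

## 4. The bound for all Markov chains

Write $\nu|_N$ for the law of the first $N$ digits. For $\nu\in\mathcal S_k$ we have $H(\nu|_N)/N\to h(\nu)$ and $L(\nu|_N)/N\to\chi(\nu)$.

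**Lemma 3.** *Every finitely supported Markov law $P$ on $\mathbb N^n$ satisfies $H(P)-D_kL(P)\le\log4$.*

*Proof.* By continuity we may assume that the support of $P$ is exactly $\{1,\dots,M\}^n$. Concatenate infinitely many independent words of law $P$. The resulting process and its shifts are $k$-step Markov chains. Call them $\rho_0,\dots,\rho_{n-1}$.

The average of their $(k+1)$-block marginals does not depend on the position of the block. It therefore defines a stationary chain $\bar\nu\in\mathcal F_k$. Proposition 2 and the bound $q(uv)\le2q(u)q(v)$ give
$$(H-D_kL)(\bar\nu|_N)\ge\frac1n\sum_{j=0}^{n-1}(H-D_kL)(\rho_j|_N)\ge\frac Nn\big(H(P)-D_kL(P)-\log4\big)-O_{n,M}(1).$$
Divide by $N$ and let $N\to\infty$. The left side tends to $h(\bar\nu)-D_k\chi(\bar\nu)\le0$. ∎

The following moment bound takes the place of a mixing assumption.

**Lemma 4.** *For each $s>D_k$ there are $\tau\in(0,1)$ and $B<\infty$ such that, for all $\nu\in\mathcal M_k$,*
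$$\sum_w\nu(I_w)^{1-\tau}q(w)^{-2s\tau}\le B.$$
*The sum is over all finite words.*

*Proof.* Put $R(w)=q(w)^{-2s}$. Then $R(uv)\le R(u)R(v)$ and $\sum_{|w|=n}R(w)\le\zeta(2s)^n$.

By Lemma 3 and $q(w)\ge2^{(n-1)/2}$, we can fix $n>k$ such that $\sum P\log(R/P)\le-1$ for every finitely supported Markov law on $\mathbb N^n$. Then fix $W=\{1,\dots,M\}^n$ with $\sum_{\mathbb N^n\setminus W}R\le1/4$.

Let $P$ be any Markov law on $\mathbb N^n$, and put $z=P(W)$. If $z>0$, then $P(\cdot\mid W)$ is a Markov law, because its mass function is a product of functions of $k+1$ consecutive digits. Hence
$$\sum_WP\log(R/P)\le-z-z\log z\le-z+1/e.$$
This also holds if $z=0$.

For $0\le\tau\le\frac12$, the second $\tau$-derivative of $P^{1-\tau}R^\tau$ is bounded on the finite set $W$, uniformly in $P$. Off $W$ we use $P^{1-\tau}R^\tau\le(1-\tau)P+\tau R$. Thus
$$\sum_{\mathbb N^n}P^{1-\tau}R^\tau\le z+\tau\Big(\frac1e-z\Big)+O(\tau^2)+(1-\tau)(1-z)+\frac\tau4\le1-\frac\tau4$$
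for a small $\tau>0$ that does not depend on $P$.

Under $\nu$, the conditional law of the next $n$ digits given any initial word is a Markov law. For a block of length $i<n$, Hölder's inequality bounds the analogous sum by $\zeta(2s)^{n\tau}$. So the words of length $jn+i$ contribute at most $\zeta(2s)^{n\tau}(1-\tau/4)^j$, which is summable. ∎

**Proof that $\dim_P\nu\le D_k$.** Fix $s>D_k$ and $0<\rho<1$. For each word $w$ with $|I_w|>\rho$, let $a$ be the least digit with $|I_{wa}|\le\rho$, and put $E_w=\bigcup_{b\ge a}I_{wb}$. The intervals $E_w$ partition the irrationals in $(0,1)$.

With $y=[\bar w]$,
$$\frac{|E_w|^2}{|I_w||I_{wa}|}=\frac{(1+y)(a+1+y)}{a+y}\le3 .$$
So $E_w$ can be cut into at most $3(|I_w|/\rho)^{1/2}\le3(|I_w|/\rho)^s$ intervals of length at most $\rho$. Summing over all these pieces $Q$ and using Hölder's inequality within each $E_w$, we get
$$\int\nu([x-\rho,x+\rho])^{-\tau}d\nu(x)\le\sum_Q\nu(Q)^{1-\tau}\le\sum_w\nu(I_w)^{1-\tau}\,3^\tau\Big(\frac{|I_w|}\rho\Big)^{s\tau}\le3B\rho^{-s\tau}.$$
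For $s'>s$, Markov's inequality gives
$$\nu\{x:\nu([x-\rho,x+\rho])<\rho^{s'}\}\le3B\rho^{(s'-s)\tau}.$$
By Borel–Cantelli along $\rho=2^{-j}$, the upper local dimension of $\nu$ is at most $s'$ almost everywhere. Its essential supremum is $\dim_P\nu$ [F, Chapter 10]. Let $s$ and $s'$ decrease to $D_k$. ∎

## 5. The maximising chain

We prove Theorem A(2). Put $F=h-D_k\chi$ on $\mathcal S_k$. Lemma 4 and Jensen's inequality give $\tau(H-sL)(\nu|_N)\le\log B$ for every $N$ and every $s>D_k$. Hence $F\le0$.

**Infinite exponent.** Suppose $\nu$ is ergodic with $\chi(\nu)=\infty$. Then $q(a_1\dots a_n)^{1/n}\to\infty$ almost surely. For $s>t>1/2$ and large $\Lambda$,
$$\sum_{w:\ q(w)\ge\Lambda^{|w|}}|I_w|^s\le\sum_n\big(\Lambda^{-2(s-t)}\zeta(2t)\big)^n<\infty .$$
So $\dim_H\nu\le1/2<D_k$, as in [KPW, BJ].

It remains to show that $F$ has exactly one zero in $\mathcal S_k$, and that this zero is ergodic and gives positive mass to every cylinder.

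**Existence.** Take $\nu_j\in\mathcal F_k$ with $h(\nu_j)/\chi(\nu_j)\to D_k$. Fix $t\in(\frac12,D_0)$. By (4),
$$\limsup_j\chi(\nu_j)\le\frac{\log\zeta(2t)}{D_0-t}.\tag{12}$$
Thus $F(\nu_j)\to0$, and the $\nu_j$ are tight on $\mathbb N^{\mathbb N}$. Any subsequential limit is invariant and $k$-step Markov, and its exponent obeys the bound in (12).

Let $\pi$ and $\sigma$ be the $(k+1)$- and $k$-block marginals of $\nu\in\mathcal S_k$, and put $z(a)=a^{-2D_k}/\zeta(2D_k)$. Then
$$F(\nu)=\log\zeta(2D_k)-\mathrm{KL}(\pi\|\sigma\otimes z)-2D_k\int\log\Big(1+\frac{Tx}{a_1(x)}\Big)d\nu .$$
Relative entropy is lower semicontinuous, and the last integrand is bounded and continuous. So $F$ is upper semicontinuous, and the limit is a zero of $F$.

**Positivity and uniqueness.** For $\nu_0,\nu_1\in\mathcal S_k$, let $\nu_t\in\mathcal S_k$ interpolate their $(k+1)$-block marginals linearly. Let $p^t_w$ be its transition law from $w\in\mathbb N^k$. Apply Proposition 2 to the first $N$ digits, divide by $N$, and let $N\to\infty$. This gives
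$$F(\nu_t)\ge(1-t)F(\nu_0)+tF(\nu_1)+(1-\kappa)\Delta_t,\tag{13}$$
where
$$\begin{aligned}\Delta_t&=h(\nu_t)-(1-t)h(\nu_0)-th(\nu_1)\\&=\sum_{w\in\mathbb N^k}\Big[(1-t)\nu_0(I_w)\,\mathrm{KL}(p_w^0\|p^t_w)+t\,\nu_1(I_w)\,\mathrm{KL}(p^1_w\|p^t_w)\Big].\end{aligned}$$

Let $\mu_k\in\mathcal S_k$ be the chain with the same $(k+1)$-block marginal as $\mu$. Suppose that $F(\nu_0)=0$, and that $\nu_0(I_w)>0=\nu_0(I_{wa})$ for some $w\in\mathbb N^k$ and some $a$. Take $\nu_1=\mu_k$. As $t\to0$ we have $p_w^t(a)\to0$, while $p^1_w(a)>0$. Hence $\Delta_t/t\to\infty$, and (13) gives $F(\nu_t)>0$ for small $t$. This is impossible.

So, for a zero of $F$, all transitions from a state of positive mass are positive. By stationarity every cylinder has positive mass. The chain is therefore irreducible, and hence ergodic.

If $\nu_0$ and $\nu_1$ are both zeros, then (13) forces $\Delta_{1/2}=0$, so their transition probabilities agree. An irreducible chain has at most one stationary distribution. Thus $\nu_0=\nu_1$. ∎

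Note that (12) bounds $\chi(\nu_k^*)$ uniformly in $k$.

## 6. Proof of Theorem B

For $\nu\in\mathcal S_k$ put $\varepsilon(\nu)=\chi(\nu)-h(\nu)$. By Section 5,
$$c_k=\min_{\nu\in\mathcal S_k}\frac{\varepsilon(\nu)}{\chi(\nu)}=\frac{\varepsilon(\nu_k^*)}{\chi(\nu_k^*)}.$$

Under $\nu$, the law of $a_1(x)$ given $Tx=y\in I_w$, where $|w|=k$, is $r_w(a)=\nu(I_{aw})/\nu(I_w)$. Also
$$-\log g_{Tx}(a_1(x))=-2\log x+\log(1+x)-\log(1+Tx).$$
Integrating gives
$$\chi(\nu)=-\int\log g_{Tx}(a_1(x))\,d\nu,\qquad \varepsilon(\nu)=\sum_{|w|=k}\int_{I_w}\mathrm{KL}(r_w\|g_y)\,d\nu(y).\tag{14}$$

### Comparison with the Gauss measure

Let $Uf(y)=\sum_ag_y(a)f(1/(a+y))$. Write $\nu U^N$ for the measure $f\mapsto\nu(U^Nf)$. Then $\mu U=\mu$.

We need the classical estimate (cf. [IK, Chapter 2])
$$\|U^Nf-\mu(f)\|_\infty\le2^{-N}\operatorname{var}f ,\tag{15}$$
where $\operatorname{var}$ is total variation on $[0,1]$. To see it, let $f$ be increasing. Then $Uf$ is decreasing, because $g_y$ is stochastically increasing in $y$. Moreover
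$$Uf(0)-Uf(1)=\tfrac12\big(f(1)-Uf(1)\big)\le\tfrac12\operatorname{var}f.$$
Now iterate and use the Jordan decomposition.

Start from a point of law $\nu$ and prefix $N$ digits, one at a time. Using the kernel $r$ produces $\nu$, while using $g$ produces $\nu U^N$. The chain rule for relative entropy and (14) give
$$\mathrm{KL}(\nu\|\nu U^N)=N\varepsilon(\nu).\tag{16}$$
By (3) and the triangle inequality in $L^2$, every bounded $f\ge0$ therefore satisfies
$$\Big|\sqrt{\nu(f)}-\sqrt{\nu(U^Nf)}\Big|\le\sqrt{N\varepsilon(\nu)\|f\|_\infty}.\tag{17}$$

### A local expansion

The first three $y$-derivatives of $\log g_y(a)$ are bounded uniformly in $a$ and $y$. The Fisher information of the family $g_y$ is
$$J(y)=\sum_ag_y(a)\big(\partial_y\log g_y(a)\big)^2=-\sum_ag_y(a)\,\partial_y^2\log g_y(a)=(1+y)G(y).$$
The last equality follows by summing, over $b=a+y$, the identity
$$\frac1{b(b+1)}\Big(\frac1{b^2}+\frac1{(b+1)^2}\Big)=\frac1{b^3}-\frac1{(b+1)^3}-\frac1{b^2(b+1)^2}.$$
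In particular $J$ is smooth and positive on $[0,1]$.

**Lemma 5.** *Let $\alpha$ be a probability measure, with mean $m$ and variance $v$, on an interval $I\subset[0,1]$ of small length $\ell$. With absolute implied constants:*

(a) *every probability vector $r$ satisfies $\int \mathrm{KL}(r\|g_y)\,d\alpha(y)\ge\frac12J(m)v\,(1-O(\ell))$;*

(b) *if $r=\int g_y\,d\alpha(y)$, then $\mathrm{KL}(r\|g_y)=\frac12J(m)(y-m)^2+O(\ell^3)$ for all $y\in I$.*

*Proof.* (a) By Taylor's theorem,
$$R(a):=\exp\int\log g_y(a)\,d\alpha=g_m(a)\Big(1+\frac v2\,\partial^2\log g_m(a)+O(\ell v)\Big).$$
The integral in (a) equals $\sum r\log(r/R)$. This is at least $-\log\sum R=\frac12J(m)v+O(\ell v)$.

(b) We have $r(a)/g_y(a)=1+z_a$, where $z_a=-(y-m)\,\partial\log g_m(a)+O(\ell^2)$. Hence
$$\mathrm{KL}(r\|g_y)=\sum_a g_y(a)\big((1+z_a)\log(1+z_a)-z_a\big)=\tfrac12\sum_a g_m(a)z_a^2+O(\ell^3).\qquad∎$$

### Matching bounds

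Let $k$ be large and put $\eta=\sqrt k\,2^{-k}$. With $x_w$ the midpoint of $I_w$, define
$$V_k=\frac1{24}\sum_{|w|=k}\mu(I_w)J(x_w)|I_w|^2 .$$
Then $V_k=O(4^{-k})$. Let $\varphi$ be the golden ratio. The term $w=1^k$ is of order $\varphi^{-6k}$, so $2^{-5k}=O(V_k)$.

Given points $m_w\in\overline{I_w}$, define $f(y)=\frac12J(m_w)(y-m_w)^2$ on the interior of each $\overline{I_w}$, and $f=0$ elsewhere. Then $\|f\|_\infty=O(4^{-k})$ and $\operatorname{var}f=O(1)$.

On each $I_w$, both $J$ and the density of $\mu$ are constant up to a factor $1+O(2^{-k})$. So $\mu(f)\ge(1-O(2^{-k}))V_k$ for any choice of the $m_w$. If each $m_w$ is the $\mu$-mean of $I_w$, then $\mu(f)=(1+O(2^{-k}))V_k$.

Taking $N=6k$ in (15) and (17) gives, uniformly in the $m_w$ and in $\nu\in\mathcal S_k$,
$$\sqrt{\nu(f)}=(1+O(2^{-k}))\sqrt{\mu(f)}+O\big(\eta\sqrt{\varepsilon(\nu)}\big).\tag{18}$$

*Upper bound.* Take $\nu=\mu_k$ and let $m_w$ be the $\mu$-mean of $I_w$. Here $r_w$ is the $\mu$-average of $g_y$ over $I_w$, and $\mu_k(I_w)=\mu(I_w)$. By (14), Lemma 5(b) and (18),
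$$\varepsilon(\mu_k)=\mu_k(f)+O(2^{-k}V_k)\le(1+O(\eta))V_k+O(\eta)\,\varepsilon(\mu_k).$$
Also $\chi(\mu_k)\ge h(\mu_k)=H_\mu(a_{k+1}\mid a_1,\dots,a_k)\ge h(\mu)=\chi(\mu)$. Therefore
$$c_k\le(1+O(\eta))\,V_k/\chi(\mu).\tag{19}$$

*Lower bound.* Take $\nu=\nu_k^*$ and let $m_w$ be the $\nu$-mean of $I_w$. Lemma 5(a) gives $\nu(f)\le(1+O(2^{-k}))\varepsilon(\nu)$. Then (18) gives
$$\varepsilon(\nu_k^*)\ge(1-O(\eta))V_k .\tag{20}$$

It remains to bound $\chi(\nu_k^*)$ from above. By (12) and (19), $\varepsilon(\nu_k^*)=O(4^{-k})$.

Put $\xi(x)=-2\log x$. For $0<\tau\le\frac14$ we have $e^{\tau\xi}\le1+\tau\xi+\tau^2\xi^2e^{\xi/4}$. The function $U(\xi^2e^{\xi/4})$ is bounded, and $U\xi\in C^1[0,1]$. So (3), (16) and (15) give
$$\chi(\nu_k^*)\le\frac{N\varepsilon(\nu_k^*)}\tau+\frac1\tau\log\nu_k^*(U^Ne^{\tau\xi})\le\chi(\mu)+O\Big(\frac{N4^{-k}}\tau+2^{-N}+\tau\Big).$$
Choose $N=k$ and $\tau=2^{-k}$. Together with (19) and (20), this yields
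$$c_k=\big(1+O(k2^{-k})\big)\,\frac{6\log2}{\pi^2}\,V_k .\tag{21}$$

### Evaluation of $V_k$

The beta integral gives
$$|I_w|^3=\frac1{q^3(q+q')^3}=30\int_0^1\frac{x^2(1-x)^2}{(q+q'x)^6}\,dx .$$
Uniformly in $x\in[0,1]$,
$$\mu(I_w)J(x_w)=(1+O(2^{-k}))\,|I_w|\,G(\phi_w(x))/\log2.$$
Hence
$$V_k=(1+O(2^{-k}))\,\frac{30}{24\log2}\int_0^1x^2(1-x)^2\,\mathcal L^kG(x)\,dx .$$
Now (1) and (21) give the asymptotic formula.

Finally, for $f_0(x)=(x+\varphi)^{-6}$ we have
$$\frac{\mathcal Lf_0(x)}{f_0(x)}=\varphi^{-6}\sum_{j\ge0}\Big(1+\frac j{x+\varphi}\Big)^{-6}.$$
This ratio increases with $x$. Since $\mathcal L$ is positive, $\lambda$ lies between its values at $0$ and $1$. At $x=0$, the first three terms give more than $0.059$. At $x=1$, the first five terms and an integral bound for the tail give less than $1.197\,\varphi^{-6}<0.067$.

This proves Theorem B. Since $D_k$ is nondecreasing in $k$, it also gives $D_k<1$ for every $k$, which completes Theorem A. ∎

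## 7. Proof of Theorem C

Let $\nu=\nu_0^*$, a Bernoulli measure with weights $p$. Write $\varepsilon=\varepsilon(\nu)$ and $\chi=\chi(\nu)$. Suppose for contradiction that $\varepsilon\le10^{-3}\chi$.

Let $A\sim p$ and $Y\sim\nu$ be independent, and put
$$Z=\log(1+Y),\qquad m=\mathbb EZ,\qquad u=e^m\in[1,2],\qquad v=\operatorname{Var}Z\le\tfrac14\log^22 .$$
By (14), $\varepsilon=\mathbb E\,\mathrm{KL}(p\|g_Y)$ and $\chi=-\mathbb E\log g_Y(A)$.

**Step 1: the exponent.** Let $b\ge1$ and $0<\tau<\frac12$. Under the probability density $b(b+1)t^{-2}$ on $[b,b+1]$, the mean of $1/t$ is
$$\frac{2b+1}{2b(b+1)}\le\Big(\frac9{8b(b+1)}\Big)^{1/2}.$$
Jensen's inequality gives $(b(b+1))^{\tau-1}\le(9/8)^\tau\int_b^{b+1}t^{2\tau-2}dt$. Summing over $b=a+y$,
$$\sum_ag_y(a)^{1-\tau}\le\frac{(9(1+y)/8)^\tau}{1-2\tau}.$$
Apply (3) to the function $-\tau\log g_y$ with $\tau=1/40$, and average over $y$. This gives
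$$\chi\le40\varepsilon+m+\log\tfrac98-40\log0.95<40\varepsilon+m+2.17 .$$
Thus
$$0.96\,\chi<m+2.17.\tag{22}$$
In particular $\chi<3$ and $\varepsilon<0.003$.

**Step 2: convexity.** Put $\gamma_a(z)=\log(a+e^z)$ for $a\ge0$. With $z=\log(1+y)$,
$$-\log g_y(a)=\gamma_a(z)+\gamma_{a-1}(z)-z.$$
On $[0,\log2]$ we have $s_a\le\gamma_a''\le\frac14$, where $s_0=0$, $s_1=\frac29$, and $s_a=a/(a+1)^2$ for $a\ge2$.

Let
$$Q=g_{u-1},\qquad d=\tfrac12\|p-Q\|_1,\qquad \beta=\sum_a p(a)(s_a+s_{a-1}).$$
Taylor's theorem at $m$ and Pinsker's inequality give
$$\varepsilon\ge \mathrm{KL}(p\|Q)+\tfrac12\beta v\ge2d^2+\tfrac12\beta v.\tag{23}$$
Hence $d<0.04$.

**Step 3: the mean.** Put $\Psi_a=\gamma_a-\gamma_{a-1}$. Since $1/(A+Y)\sim\nu$, the variable $\Psi_A(Z)$ has the same law as $Z$.

The inequality $\log(1+1/b)\le\frac12\big(\frac1b+\frac1{b+1}\big)$, with $b=a-1+u$, gives the telescoping bound
$$\sum_{a\ge j}Q(a)\Psi_a(m)\le\frac u{2(j-1+u)^2}.\tag{24}$$
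Since $\Psi_a''\le\frac14$ and $0\le\Psi_a\le\log2$,
$$\log u=\mathbb E\Psi_A(Z)\le\frac1{2u}+d\log2+\frac v8<\frac1{2u}+0.043 .$$
This forces $u<3/2$. So $m<0.406$, and (22) gives
$$\varepsilon\le10^{-3}\chi<0.00269 .\tag{25}$$

**Step 4: a lower bound for $\beta$.** We have
$$Q(a)+Q(a+1)=\frac{2u}{(a+u)^2-1}.$$
For $1\le u\le\frac32$, this is at least $\frac47$ when $a=1$, and at least $\frac2{a(a+2)}$ when $a\ge2$. Hence
$$\sum_aQ(a)(s_a+s_{a-1})\ge\frac8{63}+\sum_{a\ge2}\frac2{(a+1)^2(a+2)}=\frac8{63}+\frac{\pi^2}3-\frac{19}6>\frac14 .$$
Since $0\le s_a+s_{a-1}\le\frac49$, we get $\beta\ge\frac14(1-2d)$.

**Step 5: a lower bound for $v$.** Conditioning $\Psi_A(Z)$ on whether $A=1$ gives
$$v\ge p(1)(1-p(1))\,\Gamma^2,\qquad \Gamma=\mathbb E[\Psi_1(Z)-\Psi_A(Z)\mid A\ge2].$$
Since $Q(1)=1/(1+u)\in[0.4,0.5]$ and $d<0.04$,
$$1-p(1)\ge0.46,\qquad p(1)(1-p(1))\ge0.24(1-d).$$

For $a\ge2$ we have $\gamma_{a-1}''\ge\gamma_a''/2$, so $(\Psi_1-\Psi_a)''\ge\frac29-\frac18>0$. By Jensen's inequality,
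$$\Gamma\ge\log(1+1/u)-\mathbb E[\Psi_A(m)\mid A\ge2].$$
Consider the function $\mathbf 1_{a\ge2}\big(\Psi_a(m)-\frac1{2(1+u)}\big)$. Its absolute value is at most $\frac1{2(1+u)}$, and its $Q$-mean is nonpositive by (24). Its $p$-mean is therefore at most $d/(1+u)$. Since $(1+u)\log(1+1/u)$ decreases in $u$,
$$\Gamma\ge\frac{(1+u)\log(1+1/u)-\frac12-d/0.46}{1+u}\ge\log\frac53-0.2-0.88d\ge0.31(1-3d).$$

**Conclusion.** Substituting Steps 4 and 5 into (23),
$$\varepsilon\ge2d^2+\frac{0.24\cdot0.31^2}8(1-9d)\ge0.00288-0.026d+2d^2>0.00279 .$$
This contradicts (25). ∎
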